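\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\inn}{Inn}
\def\cl#1{\mathit{c\ell}(#1)}

\title[Commuting inner mappings in Moufang loops]{Commuting inner mappings in Moufang loops: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nagy and Vojt\v{e}chovsk\'y that a
Moufang loop of odd order with abelian inner mapping group is nilpotent of
class at most two. The proof uses only Moufang's theorem and the basic formulas
for inner mappings. It applies to all Moufang loops without elements of order
two, finite or not.
\end{abstract}

\maketitle

\section{Introduction}

A group has nilpotency class at most two precisely when its inner automorphisms
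commute. For a loop $Q$ and its inner mapping group $\inn{Q}$, only half of
this statement survives: $\cl{Q}\le 2$ forces $\inn{Q}$ to be abelian
\cite{BruckTAMS}, but Cs\"org\H{o} \cite{Csorgo} found a loop of class three
whose inner mappings commute.

What happens in Moufang loops? Nagy and Vojt\v{e}chovsk\'y \cite{NaVo} proved
that a Moufang loop $Q$ of odd order with $\inn{Q}$ abelian satisfies
$\cl{Q}\le 2$. They reached the same conclusion for uniquely $6$-divisible
Moufang loops, gave a counterexample of order $2^{14}$, and asked about infinite
uniquely $2$-divisible Moufang loops.

Their proof in the odd order case obtains a minimal counterexample from the
nilpotency theorem of Niemenmaa and Kepka \cite{NiKe}, and analyzes it according
to its rank. It relies on the theory of non-generators, on Hsu's results about
Moufang loops of class two \cite{Hsu}, on the associated Bruck loop, on the
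associator calculus of \cite[Lemma VII.5.5]{Bruck}, and on Bruck's solution of
the commutative case \cite[Theorem VIII.11.5]{Bruck}.

More general statements have since been announced. In a report on a project in
automated deduction, Kinyon, Veroff and Vojt\v{e}chovsk\'y \cite[\S5]{KVV} state
that unique $2$-divisibility suffices, and that every Moufang loop with
commuting inner mappings has central associators and nuclear commutators. The
proofs are not included there, and we know of no published version. The same
authors have also announced that every loop with commuting inner mappings has
class at most three \cite{Kinyon}.

In this paper we prove the theorem of \cite{NaVo} without any of these tools or
results. In place of odd order we assume only that $Q$ has no element of order
two. One argument thus covers Theorems 4.1 and 5.3 of \cite{NaVo}, as well as
the question \cite[Problem 4.7]{NaVo}. A few additional lines, in Section
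\ref{sc:general}, give the statement on arbitrary Moufang loops announced in
\cite{KVV}.

The method is to place each element of $Q$ in an abelian group on which
$\inn{Q}$ acts by automorphisms. It follows that applying an inner mapping to a
commutator or an associator is the same as applying it to \emph{any one} of the
arguments. Comparing this with its effect on all arguments at once does most of
the remaining work.

Several ingredients have earlier sources. Lemma \ref{lm:fixed} develops the
fixed point argument of \cite[Lemma 4.2]{NaVo}; see \cite[Lemma 4.2]{DrVo} for a
related result on $2$-divisible abelian normal subgroups. The division of
Section \ref{sc:main} into three lemmas follows \cite{NaVo}, where the
identities $[[x,y],z]=[[x,z],y]$ and $[[x,y],u,v]=[[x,u,v],y]$ are obtained for
a minimal counterexample, and the first is played against skew symmetry as it is
here. The cyclic symmetry of associators, which we prove directly, goes back to
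\cite[Lemma VII.5.5]{Bruck}. Equation \eqref{eq:defect} is a loop analogue of a
classical identity in alternative rings, cf.\ \cite{BrKl}.

\section{Prerequisites}

\subsection{Notation}

Mappings are written to the right of their arguments, and juxtaposition takes
priority over the dot, so that $xy\cdot z=(xy)z$. In a loop $Q$ with
translations $yL_x=xy$ and $yR_x=yx$, put
\begin{displaymath}
    T(x)=R_xL_x^{-1},\quad L(x,y)=L_xL_yL_{yx}^{-1},\quad
    R(x,y)=R_xR_yR_{xy}^{-1}.
\end{displaymath}
These permutations generate the \emph{inner mapping group} $\inn{Q}$, and their
common fixed points form the \emph{center} $Z(Q)$.

\emph{Commutators} and \emph{associators} are given by
\begin{displaymath}
    xy=yx\cdot[x,y],\qquad xy\cdot z=(x\cdot yz)[x,y,z].
\end{displaymath}
We write $\cl{Q}$ for the nilpotency class of $Q$. The inequality $\cl{Q}\le 2$
means that all commutators and associators lie in $Z(Q)$. The \emph{nucleus}
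$N(Q)$ consists of the elements that associate, in every position, with any two
elements of $Q$.

A loop is \emph{Moufang} if it satisfies $ux\cdot yu=(u\cdot xy)u$.
\emph{Moufang's theorem} \cite{Moufang} says that if $xy\cdot z=x\cdot yz$ for
three elements of a Moufang loop, then the subloop $\langle x,y,z\rangle$ they
generate is a group. In particular, $\langle x,y\rangle$ is always a group.
Hence $[y,x]=[x,y]^{-1}$, and $L(x,y)$ fixes $\langle x,y\rangle$ pointwise.

\subsection{Inner mappings and their companions}

We need the following standard facts, valid in every Moufang loop $Q$; see
\cite[Chapter VII]{Bruck}, in particular Lemmas VII.2.2 and VII.5.4. First,
\begin{equation}\label{eq:L}
    R(x,y)=L(x^{-1},y^{-1}),\qquad xL(z,y)=x[x,y,z]^{-1}.
\end{equation}
Thus $a\in Z(Q)$ as soon as $[a,u]=[a,u,v]=1$ for all $u$, $v\in Q$.

Second, every $\varphi\in\inn{Q}$ has a \emph{companion}, an element $c\in Q$
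such that
\begin{equation}\label{eq:companion}
    (x\varphi)(y\varphi\cdot c)=(xy)\varphi\cdot c
\end{equation}
for all $x$, $y\in Q$. Taking $y=x^{-1}$ shows that inner mappings preserve
inverses. The mapping $T(u)$ has companion $u^{-3}$, and $L(u,v)$ has companion
$uv(vu)^{-1}$.

The order of $u$ and $v$ in the last formula will matter, so let us check it.
The Moufang identity reads $xL_u\cdot yR_u=(xy)L_uR_u$. Using it for $u$, $v$
and $(vu)^{-1}$ in turn, we get $xL(u,v)\cdot y\beta=(xy)\gamma$, where
$\beta=R_uR_vR_{vu}^{-1}$ and $\gamma$ is a permutation independent of $x$,
$y$. Now $x=1$ gives $\beta=\gamma$, and $y=1$ gives $x\gamma=xL(u,v)\cdot c$
with $c=1\beta=uv(vu)^{-1}$. This is \eqref{eq:companion}.

\section{Fixed points of commuting inner mappings}

In the rest of the paper, $Q$ is a Moufang loop with $\inn{Q}$ abelian. For
$x\in Q$, let
\begin{displaymath}
    F_x=\{a\in Q;\;\text{every inner mapping that fixes $x$ also fixes $a$}\}.
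\end{displaymath}

\begin{lemma}\label{lm:fixed}
The set $F_x$ is an abelian subgroup of $Q$ containing $x$, and every inner
mapping of $Q$ restricts to an automorphism of $F_x$. Moreover,
\begin{equation}\label{eq:assoc}
    za\cdot b=z\cdot ab\quad\text{for all $a$, $b\in F_x$ and $z\in Q$.}
\end{equation}
\end{lemma}
\begin{proof}
Clearly $x\in F_x$. Since inner mappings commute, $F_x\varphi=F_x$ for every
$\varphi\in\inn{Q}$.

Let $a$, $b\in F_x$ and $z\in Q$. The mapping $T(x)$ fixes $x$, hence $a$.
Therefore $T(a)$ fixes $x$, hence $b$, and we have $ab=ba$. Similarly, $L(x,z)$
fixes $x$, hence $a$, so $\langle z,x,a\rangle$ is a group by Moufang's theorem.
Therefore $L(a,z)$ fixes $x$, hence $b$, and we have \eqref{eq:assoc}.

Let $\varphi\in\inn{Q}$ have companion $c$. As $a\varphi$, $b\varphi\in F_x$,
the subloop $\langle c,a\varphi,b\varphi\rangle$ is a group by \eqref{eq:assoc}
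and Moufang's theorem. We can thus cancel $c$ in \eqref{eq:companion} and obtain
$(ab)\varphi=a\varphi\cdot b\varphi$. We also have
$a^{-1}\varphi=(a\varphi)^{-1}$. When $\varphi$ runs through the inner mappings
that fix $x$, these two equalities show that $ab$, $a^{-1}\in F_x$.
\end{proof}

For $x\in Q$ and $\varphi\in\inn{Q}$, put $[x,\varphi]=x^{-1}\cdot x\varphi\in
F_x$. If $F_x$ is written additively, the mapping $a\mapsto[a,\varphi]$ on $F_x$
is the endomorphism $\varphi-1$. It commutes with $\psi$ and with $\psi-1$ for
every $\psi\in\inn{Q}$. Hence, for every integer $n$,
\begin{equation}\label{eq:rules}
    [x^n,\varphi]=[x,\varphi]^n,\quad
    [x\psi,\varphi]=[x,\varphi]\psi,\quad
    [[x,\varphi],\psi]=[[x,\psi],\varphi].
\end{equation}
These rules apply to commutators and associators, because
\begin{equation}\label{eq:special}
    [x,T(y)]=[x,y],\qquad [x,L(z,y)]=[x,y,z]^{-1}.
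\end{equation}
In particular, $[x,y]$ and $[x,y,z]$ belong to $F_x$.

\begin{lemma}\label{lm:move}
Let $x$, $y$, $z\in Q$ and $\varphi\in\inn{Q}$. Then $[x,y,z]=[z,x,y]$, and
\begin{gather*}
    [x,y]\varphi=[x\varphi,y]=[x,y\varphi],\\
    [x,y,z]\varphi=[x\varphi,y,z]=[x,y\varphi,z]=[x,y,z\varphi].
\end{gather*}
\end{lemma}
\begin{proof}
Both $z$ and $[z,x,y]^{-1}$ lie in $F_z$. By \eqref{eq:L} and \eqref{eq:assoc},
\begin{displaymath}
    x\cdot yz=xy\cdot zL(y,x)=xy\cdot z[z,x,y]^{-1}=(xy\cdot z)[z,x,y]^{-1},
\end{displaymath}
so $[x,y,z]=[z,x,y]$. By \eqref{eq:rules} and \eqref{eq:special}, we can move
$\varphi$ to the first argument of a commutator or an associator. The other
arguments are reached by $[y,x]=[x,y]^{-1}$ and by cyclic symmetry.
\end{proof}

\section{Moufang loops without elements of order two}\label{sc:main}

We can now establish the main result:

\begin{theorem}\label{th:main}
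Suppose that the inner mappings of a Moufang loop $Q$ commute. If $Q$ has odd
order or, more generally, has no element of order two, then $\cl{Q}\le 2$.
\end{theorem}

The second hypothesis is indeed more general: if $x$ has order two then $R_x$ is
an involution without fixed points, so $Q$ cannot have odd order. It also holds
whenever $x\mapsto x^2$ or $x\mapsto x^6$ is a bijection, that is, in uniquely
$2$-divisible and uniquely $6$-divisible loops.

The next three lemmas hold in every Moufang loop $Q$ with $\inn{Q}$ abelian.

\begin{lemma}\label{lm:three}
$[[x,y],z]^2=1$ for all $x$, $y$, $z\in Q$.
\end{lemma}
\begin{proof}
By \eqref{eq:rules} and \eqref{eq:special},
\begin{displaymath}
    [[x,y],z]=[[x,z],y]=[[z,x],y]^{-1}.
\end{displaymath}
A cyclic shift of the variables therefore inverts $[[x,y],z]$. After three
shifts we get $[[x,y],z]=[[x,y],z]^{-1}$.
\end{proof}

\begin{lemma}\label{lm:four}
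$[[x,y],u,v]=[[x,u,v],y]=1$ for all $x$, $y$, $u$, $v\in Q$. Moreover, every
$L(u,v)$ is an automorphism of $Q$.
\end{lemma}
\begin{proof}
The rules \eqref{eq:rules}, applied to $T(y)$ and $L(v,u)$, give
$[[x,y],u,v]=[[x,u,v],y]$. Call this element $k$. The first expression is
inverted when $x$ and $y$ are interchanged. The second is unchanged when $x$,
$u$, $v$ are permuted cyclically. These permutations generate $S_4$, so every
even permutation of $x$, $y$, $u$, $v$ preserves $k$, and every odd one inverts
it. With $\varphi=L(u,v)$ and $c=[u,v]$, we thus have
\begin{equation}\label{eq:k}
    k=[c,x,y]\in F_c,\qquad k=[[x,y],v,u]^{-1}=[[x,y],\varphi].
\end{equation}

The inner automorphisms of the group $\langle u,v\rangle$ commute, so $c$ is
central in this group. Hence $c=uv(vu)^{-1}$ is a companion of $\varphi$. Since
$c\varphi=c$, Lemma \ref{lm:move} gives $k\varphi=k$ and
$[x\varphi,y\varphi,c]=k\varphi^2=k$. By \eqref{eq:companion}, and by Lemma
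\ref{lm:fixed} for $c$, $k\in F_c$,
\begin{displaymath}
    (x\varphi\cdot y\varphi)c=\bigl((x\varphi)(y\varphi\cdot c)\bigr)k
    =((xy)\varphi\cdot c)k=((xy)\varphi\cdot k)c.
\end{displaymath}
Cancelling $c$, and then interchanging $x$ and $y$, we obtain
\begin{equation}\label{eq:defect}
    x\varphi\cdot y\varphi=(xy)\varphi\cdot k,\qquad
    y\varphi\cdot x\varphi=(yx)\varphi\cdot k^{-1}.
\end{equation}

The abelian group $F_{xy}$ contains $xy$ and $yx=(xy)T(x)$, hence also $[x,y]$
and $k=[[x,y],\varphi]$, and $\varphi$ acts on it as an automorphism. Dividing
the two equalities \eqref{eq:defect} in $F_{xy}$ yields
\begin{displaymath}
    [x\varphi,y\varphi]=[x,y]\varphi\cdot k^2.
\end{displaymath}
But Lemma \ref{lm:move} and \eqref{eq:k} yield
\begin{displaymath}
    [x\varphi,y\varphi]=[x,y]\varphi^2=([x,y]k)\varphi=[x,y]\varphi\cdot k.
\end{displaymath}
Thus $k=1$, and \eqref{eq:defect} says that $\varphi$ is an automorphism.
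\end{proof}

\begin{lemma}\label{lm:five}
$[[x,y,z],u,v]^2=1$ for all $x$, $y$, $z$, $u$, $v\in Q$.
\end{lemma}
\begin{proof}
Put $a=[x,y,z]$, $d=[a,u,v]$ and $\varphi=L(v,u)$. By Lemmas \ref{lm:four} and
\ref{lm:move},
\begin{displaymath}
    a\varphi=[x\varphi,y\varphi,z\varphi]=a\varphi^3.
\end{displaymath}
Furthermore, $a\varphi=ad^{-1}$ by \eqref{eq:L}, and
$d\varphi=[a,u\varphi,v]=d$. In the group $F_a$ we therefore have
$a=a\varphi^2=ad^{-2}$.
\end{proof}

If $Q$ has no element of order two, Lemmas \ref{lm:three}, \ref{lm:four} and
\ref{lm:five} show that $[a,u]=[a,u,v]=1$ for all $u$, $v\in Q$ whenever $a$ is
a commutator or an associator. All such $a$ are then central, and Theorem
\ref{th:main} is proved.

\section{Arbitrary Moufang loops with commuting inner mappings}\label{sc:general}

The loop of order $2^{14}$ in \cite[\S6]{NaVo} shows that class three can occur
once elements of order two are allowed. Our lemmas still apply, and they give
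the structure theorem announced in \cite{KVV}. They also show that the existence
of square roots, without uniqueness, suffices for class at most two.

\begin{theorem}\label{th:general}
Suppose that the inner mappings of a Moufang loop $Q$ commute. Then all
associators lie in $Z(Q)$, all commutators lie in $N(Q)$, and $\cl{Q}\le 3$. If
every element of $Q$ is a square, then $\cl{Q}\le 2$.
\end{theorem}
\begin{proof}
Commutators lie in $N(Q)$ by Lemma \ref{lm:four} and Moufang's theorem. Let $a$
be an associator. By Lemma \ref{lm:four}, $T(a)$ is the identity mapping, so its
companion $a^{-3}$ lies in $N(Q)$ by \eqref{eq:companion} and Moufang's theorem.
Then $[a,u,v]^{-3}=[a^{-3},u,v]=1$ by \eqref{eq:rules}, while $[a,u,v]^2=1$ by
Lemma \ref{lm:five}. Hence $[a,u,v]=1$ and $a\in Z(Q)$. Consequently $Q/Z(Q)$ is
a group with commuting inner automorphisms, and $\cl{Q}\le 3$.

Finally, if $x=w^2$ then $[[x,y],z]=[[w,y],z]^2=1$ by \eqref{eq:rules} and Lemma
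\ref{lm:three}, so $[x,y]$ is central as well.
\end{proof}

\end{document}
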